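\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf The Hele-Shaw limit for mechanical tumor growth:\\
a proof by comparison and mass balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The porous medium equation with pressure-limited growth describes a tumor
through its cell density. Perthame, Quir\'os and V\'azquez showed that, as the
pressure law becomes stiff, density and pressure converge strongly to a
solution of a Hele-Shaw type problem.

We give a short proof of their theorem in which no solution is ever
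differentiated. The comparison principle and the balance of mass show that
both the density and the pressure depend Lipschitz continuously on the initial
density, uniformly in the stiffness. Hence the data may be replaced by smooth
ones lying slightly below the packing density. These produce solutions that
increase in time, and compactness follows at once. The $BV$ assumption on the
data is needed only for the $BV$ regularity of the limit.

Monotonicity in time also gives short proofs of the complementarity formula
and of uniqueness for the limit problem, with no condition on the supports.
\end{abstract}

\section{Motivation and the mechanical model}

A growing tissue can be described by its cell density or, more coarsely, by the
region that it fills. In the density model of Byrne and Drasdo \cite{BD}, cells
move down the pressure gradient and stop dividing when the pressure reaches a
value $p_M>0$. With a power law for the pressure, the model reads
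\begin{equation}\label{eq:main}
\partial_t\varrho=\Delta\varrho^m+\varrho\,\Phi(p),\qquad
p=P_m(\varrho):=\frac{m}{m-1}\,\varrho^{m-1},
\end{equation}
for $x\in\R^N$ and $t>0$, where
\begin{equation}\label{eq:growth}
\Phi\in C^1([0,\infty)),\qquad \Phi'<0,\qquad \Phi(p_M)=0 .
\end{equation}
Perthame, Quir\'os and V\'azquez \cite[Theorem~2.1]{PQV} proved that the limit
$m\to\infty$ leads to a description of the second kind, a free boundary problem
of Hele-Shaw type.

The delicate point is compactness in time of the pressure. It is needed because
$\Phi$ is nonlinear, yet the hypotheses give no control of
$\partial_t\varrho$ at $t=0$, and the limit pressure may jump in time. In
\cite{PQV} the pressure equation is differentiated twice to get a lower bound
of Aronson-B\'enilan type \cite{AB} for $\Delta p+\Phi(p)$. This controls the
time derivatives away from $t=0$. Kato's inequality controls the space
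derivatives, and separate arguments give time continuity and the initial trace.

Our aim is to replace all these steps by two elementary observations. The first
is that the $L^1$ distance between two initial densities controls the
\emph{pressures} in $L^1$ of space-time, uniformly in $m$. We are therefore free
to change the data, as long as their $L^1$ limit is kept. The second is that a
smooth density with maximum below~$1$ hardly diffuses when $m$ is large, while
it still grows, so that it is a stationary subsolution. \emph{Every} possible
limit datum can be approximated by such densities.

Let us indicate what comes from earlier work. The closest argument is that of
Kim and Po\v z\'ar \cite{KP}. They construct data whose solutions increase in
time, using a mollification at scale $1/m$ as we do, and they pass to other data
by $L^1$ stability of the density. Their limit datum equals $1$ on a $C^{1,1}$
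domain, where an elliptic problem is solved to prepare the pressure, and is
continuous and less than $1$ outside. A related construction, in which the
unsaturated part is slightly lowered, appears in \cite{GKM}. Our point is that
the pressure need not be prepared at all: the whole datum can be pushed below
saturation, whatever its structure. The use of $\Phi'<0$ to control the
pressure, the splitting at $\varrho=1/2$, and the cut-off for the tails are taken
from \cite{PQV}, where the first two are applied to derivatives. The passage from
order and mass to an $L^1$ estimate is due to Crandall and Tartar \cite{CT}.

Other ways around the Aronson-B\'enilan estimate are known. One can assume a
bound on the initial time derivative, as in \cite[Section~4]{PQV} and
\cite{GKM}, which restricts the data. Nonlinear semigroup theory applies to
reaction terms that depend on the density and not on $m$ \cite{BI,I}. Energy and
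compensated compactness methods \cite{LX,D} extend to systems, but give neither
strong convergence of the density nor $BV$ regularity. Our method uses the
comparison principle, and we make no claim about the model with nutrients.

\medskip
\noindent\textit{Organization of the paper. } The results are stated in
Subsection~\ref{sec:results}, and the main one is proved in
Subsection~\ref{sec:proof}. Subsection~\ref{sec:compl} treats the
complementarity formula and Section~\ref{sec:unique} treats uniqueness; the
main theorem does not depend on them. An appendix recalls the classical facts
that we use for fixed $m$.

\medskip
\noindent\textit{Some notations. } We put $Q=\R^N\times(0,\infty)$,
$Q_T=\R^N\times(0,T)$, and write $\varrho(t)$ for $\varrho(\cdot,t)$. The symbols
$\int$ and $\|\cdot\|_q$ refer to $\R^N$. We set
\[
\lambda=\Phi(0)>0,\qquad \alpha=\min_{[0,p_M]}|\Phi'|>0 .
\]
Constants $C$, $C_T$ never depend on $m$, and we always take $m\ge2$.

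\section{The stiff pressure limit}

A function $u\in L^1(\R^N)$ is called \emph{admissible} if $u\ge0$ and
$P_m(u)\le p_M$. A \emph{solution} of \eqref{eq:main} is a function
$\varrho\in C([0,\infty);L^1(\R^N))$, with admissible values, that satisfies the
equation in $\mathcal D'(Q)$. We consider the solutions $\varrho_m$, with
pressures $p_m=P_m(\varrho_m)$, whose initial data satisfy
\begin{equation}\label{eq:data}
\varrho_m^0\ \text{ is admissible},\qquad
\varrho_m^0\to\varrho^0\ \text{ in }L^1(\R^N)\ \text{ as }m\to\infty .
\end{equation}

\subsection{Main results}\label{sec:results}

\noindent\textsc{The limit problem. } The following statement contains
\cite[Theorem~2.1]{PQV}.

\begin{theorem}\label{th:fb}
Assume \eqref{eq:growth} and \eqref{eq:data}. Every sequence $m\to\infty$ has a
subsequence along which, for all $T>0$,
\[
\varrho_m\to\varrho_\infty\ \text{ in }C([0,T];L^1(\R^N)),\qquad
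p_m\to p_\infty\ \text{ in }L^1(Q_T).
\]
The limits are nondecreasing in time, satisfy $0\le\varrho_\infty\le1$,
$0\le p_\infty\le p_M$ and $\varrho_\infty(0)=\varrho^0$, and solve
\begin{equation}\label{eq:HS}
\partial_t\varrho=\Delta p+\varrho\,\Phi(p)\ \text{ in }\mathcal D'(Q),\qquad
(1-\varrho)\,p=0\ \text{ a.e.\ in }Q.
\end{equation}
If moreover $\|\partial_{x_i}\varrho_m^0\|_1\le C$ for $i=1,\dots,N$, then
$\varrho_\infty,p_\infty\in BV(Q_T)$ for all $T>0$.
\end{theorem}

Together with the bounds, the second relation in \eqref{eq:HS} says that
$p_\infty\in P_\infty(\varrho_\infty)$, where the Hele-Shaw graph is given by
$P_\infty(\varrho)=\{0\}$ for $0\le\varrho<1$ and $P_\infty(1)=[0,\infty)$.

\medskip
\noindent\textsc{The equation for the pressure. } Theorems~2.2 and~2.3 of
\cite{PQV} can be read off from the limit problem, with no further estimate for
finite $m$.

\begin{theorem}\label{th:compl}
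The limits in Theorem~\ref{th:fb} satisfy $p_\infty\in L^\infty(0,T;H^1(\R^N))$
for all $T>0$, and
\[
\partial_t\varrho_\infty-{\rm div}(\varrho_\infty\nabla p_\infty)
=\varrho_\infty\Phi(p_\infty)\quad\text{in }\mathcal D'(Q).
\]
The complementarity formula $p_\infty(\Delta p_\infty+\Phi(p_\infty))=0$ holds in
the following sense: for a.e.\ $t>0$ and all $\zeta\in W^{1,\infty}(\R^N)$,
including $\zeta=1$,
\begin{equation}\label{eq:compl}
\int\nabla p_\infty(t)\cdot\nabla\big(\zeta p_\infty(t)\big)
=\int\zeta\,p_\infty(t)\,\Phi(p_\infty(t)).
\end{equation}
\end{theorem}

\noindent\textsc{Uniqueness. } The class below is larger than the one in
\cite[Theorem~2.4]{PQV}, which asks for compact supports and for time
derivatives that are measures.

\begin{theorem}\label{th:unique}
For a given $\varrho(0)$, problem \eqref{eq:HS} has at most one solution such that
$\varrho\in C([0,\infty);L^1(\R^N))$, $0\le\varrho\le1$, $p\ge0$, and, for all
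$T>0$, $p\in L^1(Q_T)\cap L^\infty(Q_T)$ and $\nabla p\in L^2(Q_T)$.
\end{theorem}

By Theorem~\ref{th:compl} the limits belong to this class. Hence the whole family
converges in Theorem~\ref{th:fb}.

\subsection{Stability, increasing solutions and strong limit}\label{sec:proof}

We use the following classical facts, for fixed $m$; see the Appendix.
\begin{itemize}
\item[(E)] Each admissible $u$ is the initial value of exactly one solution.
\item[(C)] Ordered data give ordered solutions. If $u$ is admissible,
$\Delta u^m\in L^1\cap L^\infty$ and $\Delta u^m+u\Phi(P_m(u))\ge0$, then the
solution starting from $u$ satisfies $\varrho(t)\ge u$ for all $t\ge0$.
\end{itemize}
Since solutions are bounded and integrable, the weak formulation extends by
cut-off to smooth functions $\zeta(x)$ that are bounded together with their
derivatives:
\begin{equation}\label{eq:mass}
\frac{d}{dt}\int\varrho\,\zeta=\int\varrho^m\Delta\zeta+\int\varrho\,\Phi(p)\,\zeta .
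\end{equation}
The choice $\zeta=1$ is the balance of mass.

\medskip
\noindent\textsc{Stability of density and pressure. }

\begin{lemma}\label{lem:stab}
Two solutions $\varrho,\hat\varrho$ of \eqref{eq:main}, with data $u,\hat u$ and
pressures $p,\hat p$, satisfy
\[
\sup_{0\le t\le T}\|\varrho(t)-\hat\varrho(t)\|_1+\|p-\hat p\|_{L^1(Q_T)}
\le C_T\,\|u-\hat u\|_1 ,
\]
where $C_T$ depends only on $T$ and $\Phi$.
\end{lemma}

\noindent\emph{Proof. } Suppose first that $u\ge\hat u$. Then
$\varrho\ge\hat\varrho$ and $p\ge\hat p$, so that
\[
\varrho\Phi(p)-\hat\varrho\Phi(\hat p)
=(\varrho-\hat\varrho)\Phi(\hat p)+\varrho\big(\Phi(p)-\Phi(\hat p)\big)
\le\lambda(\varrho-\hat\varrho)-\alpha\varrho\,(p-\hat p).
\]
Subtracting the two mass balances and using Gr\"onwall's lemma, we get
\begin{equation}\label{eq:ordered}
\int(\varrho-\hat\varrho)(t)+\alpha\iint_{Q_t}\varrho\,(p-\hat p)
\le e^{\lambda t}\int(u-\hat u).
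\end{equation}
The weight $\varrho$ is removed by the inequality
\begin{equation}\label{eq:split}
p-\hat p\le2\varrho\,(p-\hat p)+2(\varrho-\hat\varrho),
\end{equation}
which is clear where $\varrho\ge1/2$, and holds elsewhere because
$P_m'\le m2^{2-m}\le2$ on $[0,1/2]$. This settles the ordered case. In general,
compare each solution with the one starting from $v=\max(u,\hat u)$, and note
that $(v-u)+(v-\hat u)=|u-\hat u|$. \qed

Taking $\hat\varrho=0$ in \eqref{eq:ordered} and \eqref{eq:split}, we record that
\begin{equation}\label{eq:L1}
\|\varrho(t)\|_1\le e^{\lambda t}\|u\|_1,\qquad
p\le2(p_M+1)\varrho,\qquad \varrho^m\le\varrho p\le p_M\varrho .
\end{equation}

\noindent\textsc{Data below saturation. } Admissible functions are bounded by
$p_M^{1/(m-1)}$, which tends to $1$. Hence $0\le\varrho^0\le1$. Let $\eta\ge0$ be a
smooth function with integral $1$ supported in the unit ball, and set
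\[
u_m=\theta_m\,\eta_m\star\varrho^0,\qquad
\eta_m(x)=m^N\eta(mx),\qquad \theta_m=1-m^{-1/2}.
\]
Clearly $0\le u_m\le\theta_m$ and $u_m\to\varrho^0$ in $L^1(\R^N)$.

\begin{lemma}\label{lem:sub}
For $m$ large, $u_m$ is admissible and the solution starting from $u_m$ is
nondecreasing in time.
\end{lemma}

\noindent\emph{Proof. } The number $\theta_m^{m-2}\le e^{-(m-2)/\sqrt m}$ decays faster
than any power of $m$. In particular $P_m(\theta_m)\to0$, so $u_m$ is admissible
for $m$ large. All derivatives of $u_m$ are in $L^1\cap L^\infty$, hence so is
$\Delta u_m^m$, and $|\Delta u_m|\le m^2\|\Delta\eta\|_1$. Since
$\Delta u_m^m\ge m u_m^{m-1}\Delta u_m$,
\[
\Delta u_m^m+u_m\Phi(P_m(u_m))
\ge u_m\Big(\Phi(P_m(\theta_m))-m^3\theta_m^{m-2}\|\Delta\eta\|_1\Big).
\]
The bracket tends to $\lambda>0$. Thus, for $m$ large, (C) gives
$\varrho(h)\ge u_m$ for all $h\ge0$, and then $\varrho(t+h)\ge\varrho(t)$. \qed

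\noindent\emph{Proof of Theorem~\ref{th:fb}. } We have
$\|\varrho_m^0-u_m\|_1\to0$. By Lemma~\ref{lem:stab}, replacing $\varrho_m^0$ by
$u_m$ changes $\varrho_m$ and $p_m$ by amounts that tend to zero in the norms of
the statement. \emph{So we may assume that $\varrho_m(0)=u_m$}, with $m$ large.

\medskip
\noindent\textsc{Translations. } Let
$\omega(y)=\|\varrho^0(\cdot+y)-\varrho^0\|_1$, which tends to $0$ as $y\to0$. By the
definition of $u_m$, $\|u_m(\cdot+y)-u_m\|_1\le\omega(y)$. By monotonicity, a shift
in time costs only the mass that has been gained:
\[
\|\varrho_m(h)-u_m\|_1=\int\varrho_m(h)-\int u_m\le(e^{\lambda h}-1)\|\varrho^0\|_1 .
\]
Lemma~\ref{lem:stab}, applied to $\varrho_m$ and to its translate
$\varrho_m(\cdot+y,\cdot+h)$, now gives for $y\in\R^N$ and $0\le h\le1$
\begin{equation}\label{eq:transl}
\sup_{0\le t\le T}\|\varrho_m(\cdot+y,t+h)-\varrho_m(t)\|_1
+\|p_m(\cdot+y,\cdot+h)-p_m\|_{L^1(Q_T)}\le C_T\big(h+\omega(y)\big).
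\end{equation}

\noindent\textsc{Tails. } Take a smooth $0\le\zeta\le1$ with $\zeta=0$ for
$|x|\le1$ and $\zeta=1$ for $|x|\ge2$, and put $\zeta_R(x)=\zeta(x/R)$. By
\eqref{eq:mass} and \eqref{eq:L1},
$\frac d{dt}\int\varrho_m\zeta_R\le C_TR^{-2}+\lambda\int\varrho_m\zeta_R$ for $t\le T$.
Hence
\begin{equation}\label{eq:tails}
\sup_{0\le t\le T}\int_{|x|>2R}(\varrho_m+p_m)(t)
\le C_T\Big(R^{-2}+\int_{|x|>R-1}\varrho^0\Big)
\underset{R\to\infty}{\longrightarrow}0 .
\end{equation}

\noindent\textsc{Passing to the limit. } By \eqref{eq:L1}, $\varrho_m(t)$ and
$p_m(t)$ are bounded in $L^1(\R^N)$ for $t\le T$. With \eqref{eq:transl} and
\eqref{eq:tails}, the Kolmogorov-Riesz criterion shows that $\{p_m\}$ is
precompact in $L^1(Q_T)$, and that $\{\varrho_m(t)\}$ is precompact in $L^1(\R^N)$
for each $t$. As \eqref{eq:transl} also makes the maps $t\mapsto\varrho_m(t)$
uniformly Lipschitz, $\{\varrho_m\}$ is precompact in $C([0,T];L^1(\R^N))$ by
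Ascoli's theorem. We extract a subsequence that converges in these spaces for all
$T$, and a.e.\ in $Q$.

The bounds, the monotonicity in time and the initial value pass to the limit. At
a point of convergence where $\varrho_\infty<1$ we have $p_m=P_m(\varrho_m)\to0$.
Thus $(1-\varrho_\infty)p_\infty=0$, and
\[
\varrho_m^m=\frac{m-1}{m}\,\varrho_mp_m\to\varrho_\infty p_\infty=p_\infty,\qquad
\varrho_m\Phi(p_m)\to\varrho_\infty\Phi(p_\infty)
\]
boundedly and a.e. This gives \eqref{eq:HS}.

Finally, if the original data satisfy $\|\partial_{x_i}\varrho_m^0\|_1\le C$, then
$\omega(y)\le C|y|$. The limit of \eqref{eq:transl} bounds the difference quotients
of $\varrho_\infty$ and $p_\infty$ in $L^1(Q_T)$, in all $N+1$ directions. Hence both
functions are in $BV(Q_T)$. \qed

\noindent\emph{Remark. } The modified initial pressures $P_m(u_m)$ tend to zero
uniformly, whereas the original ones may be of order one. Lemma~\ref{lem:stab}
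shows that this discrepancy leaves no trace in $L^1(Q_T)$. This is why no
regularizing effect is needed at $t=0$.

\subsection{Transport equation and complementarity formula}\label{sec:compl}

Let $(\varrho,p)$ solve \eqref{eq:HS}, with $\varrho\in C([0,\infty);L^1(\R^N))$,
$0\le\varrho\le1$, and $0\le p\in L^1(Q_T)\cap L^\infty(Q_T)$ for all $T$. Put
$f=\varrho\,\Phi(p)$. If a bar denotes the mean over a time interval $(a,b)$, then
\begin{equation}\label{eq:mean}
\frac{\varrho(b)-\varrho(a)}{b-a}=\Delta\overline p+\overline f
\quad\text{in }\mathcal D'(\R^N).
\end{equation}
Thus $\overline p$ and $\Delta\overline p$ are in $L^1\cap L^\infty$, and in
particular $\overline p\in H^2(\R^N)$. We shall test \eqref{eq:mean} with the
pressure at an endpoint of the interval. This idea comes from the theory of
congested motion; see \cite{MRS,GKM}.

\medskip
\noindent\emph{Proof of Theorem~\ref{th:compl}. } We drop the subscript $\infty$
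and take $(a,b)=(t,t+h)$, with $t\le T$ and $h\le1$. The left side of
\eqref{eq:mean} is nonnegative and $\overline f\le\lambda$. Multiplication by
$\overline p$ therefore gives
\[
\int|\nabla\overline p|^2\le\lambda\int\overline p\le C_T .
\]
For a.e.\ $t$ we have $\overline p\to p(t)$ and $\overline f\to f(t)$ in $L^2(\R^N)$ as
$h\to0$. For such $t$, $p(t)\in H^1(\R^N)$ with norm at most $C_T$, and
$\nabla\overline p\rightharpoonup\nabla p(t)$ in $L^2(\R^N)$. Since $\nabla p=0$ a.e.\
on $\{p=0\}$ and $\varrho=1$ elsewhere, $\varrho\nabla p=\nabla p$. This gives the
transport equation.

Where $p(t)>0$ we have $1=\varrho(t)\le\varrho(t+h)\le1$, so the left side of
\eqref{eq:mean} vanishes there. Multiplying by $\zeta p(t)$, we obtain
\[
\int\nabla\overline p\cdot\nabla(\zeta p(t))=\int\overline f\,\zeta p(t).
\]
Letting $h\to0$ and using $\varrho p=p$ yields \eqref{eq:compl}. \qed

\section{Uniqueness for the limit problem}\label{sec:unique}

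Uniqueness is proved by duality in \cite{PQV}. For proofs by doubling of
variables in related problems, see \cite{I} and its references. We observe instead
that, for an increasing solution, \eqref{eq:mean} is exactly one step of an implicit
time discretization, to which the elliptic $L^1$ argument of Brezis and Strauss
\cite{BS} applies. Integrating the pressure in time is a classical device for
Hele-Shaw flows \cite{EJ,MPQ}.

In this section a bar denotes the mean over $(t-h,t)$, and
$D_h\varrho(t)=(\varrho(t)-\varrho(t-h))/h$. Thus
$D_h\varrho=\Delta\overline p+\overline f$ for $t>h$.

\medskip
\noindent\textsc{Every solution increases. } Let $(\varrho,p)$ be in the class of
Theorem~\ref{th:unique}, and let $S=(1-p/\e)_+$ with $0<\e<p_M$. Then
$D_h\varrho\ge S\,D_h\varrho$. Indeed, where $p=0$ we have $S=1$, and where $p>0$ we
have $\varrho=1$, so that $D_h\varrho\ge0$. For $0\le\zeta\in\mathcal D(Q)$ and $h$
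small, it follows that
\[
\iint_Q\zeta\,D_h\varrho\ge
\iint_Q\Big(\overline f\,\zeta S-\nabla\overline p\cdot\nabla(\zeta S)\Big).
\]
Let $h\to0$. Since $fS\ge0$ and $\nabla p\cdot\nabla S\le0$, we get
\[
-\iint_Q\varrho\,\partial_t\zeta\ge-\iint_QS\,\nabla p\cdot\nabla\zeta
\ge-\iint_{\{0<p<\e\}}|\nabla p|\,|\nabla\zeta| .
\]
The last integral tends to zero with $\e$. Hence $\partial_t\varrho\ge0$.

As a consequence, $0\le(1-\varrho(t))p(s)\le(1-\varrho(s))p(s)=0$ for a.e.\ $s<t$.
Averaging in $s$,
\begin{equation}\label{eq:implicit}
(1-\varrho(t))\,\overline p(t)=0\quad\text{a.e.\ in }\R^N,\ \text{ for every }t>h .
\end{equation}

\noindent\textsc{One step in time. } Let $g=\lambda-\Phi$. This function is strictly
increasing and $g(0)=0$. Since $\varrho=1$ where $p>0$, we have $f=\lambda\varrho-g(p)$.
Consider two solutions and set $r=\varrho_1-\varrho_2$. For fixed $t>h$, put
$q=\overline p_1(t)-\overline p_2(t)$ and
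\[
\sigma={\rm sign}\,q\ \text{ where }q\ne0,\qquad
\sigma={\rm sign}\,r(t)\ \text{ where }q=0 .
\]
This multiplier has three properties:
\[
\sigma\,r(t)=|r(t)|,\qquad
\sigma\big(g(\overline p_1)-g(\overline p_2)\big)=|g(\overline p_1)-g(\overline p_2)|,
\qquad \int\sigma\,\Delta q\le0 .
\]
The first follows from \eqref{eq:implicit}: where $q>0$ we have
$\varrho_1(t)=1\ge\varrho_2(t)$, and symmetrically where $q<0$. The second is the
monotonicity of $g$. For the third, recall that $q\in H^2(\R^N)$, so that
$\Delta q=0$ a.e.\ on $\{q=0\}$. Moreover $\int\tanh(q/\delta)\,\Delta q\le0$ by
integration by parts, and we may let $\delta\to0$ because $\Delta q\in L^1(\R^N)$.

We multiply the equation
$D_hr=\Delta q+\lambda\overline r-\overline{g(p_1)}+\overline{g(p_2)}$ by $\sigma$ and
integrate in space. This gives
\begin{equation}\label{eq:step}
\frac{\|r(t)\|_1-\|r(t-h)\|_1}{h}+\|g(\overline p_1)-g(\overline p_2)\|_1
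\le\lambda\|\overline r\|_1+\sum_{i=1}^2\big\|\overline{g(p_i)}-g(\overline p_i)\big\|_1 .
\end{equation}

\noindent\textsc{Limit $h\to0$ and conclusion. } Integrate \eqref{eq:step} over
$h<t<T$. Since $g$ is Lipschitz on bounded sets, both $\overline{g(p_i)}$ and
$g(\overline p_i)$ tend to $g(p_i)$ in $L^1$ of space-time. Using the continuity of
$r$ in $L^1(\R^N)$, we obtain, for every $T>0$,
\[
\|r(T)\|_1+\|g(p_1)-g(p_2)\|_{L^1(Q_T)}\le\|r(0)\|_1+\lambda\int_0^T\|r(t)\|_1\,dt .
\]
If $r(0)=0$, Gr\"onwall's lemma gives $r=0$. Then $g(p_1)=g(p_2)$, that is,
$p_1=p_2$. This proves Theorem~\ref{th:unique}. \qed

\section*{Appendix: The equation with fixed $m$}

Facts (E) and (C) involve no uniformity in $m$, and are taken for granted in
\cite{PQV} as well. For completeness we recall how they follow from the $L^1$
theory of the porous medium equation with a given source \cite{BC,BrC,V}, which
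states the following. For $U_0\in L^1\cap L^\infty$ and
$k\in L^1(Q_T)\cap L^\infty(Q_T)$, the problem
\[
\partial_tU=\Delta(|U|^{m-1}U)+k,\qquad U(0)=U_0,
\]
has exactly one bounded distributional solution in $C([0,T];L^1(\R^N))$. It satisfies
$\|U(t)\|_\infty\le\|U_0\|_\infty+\int_0^t\|k(s)\|_\infty\,ds$, and any two such
solutions satisfy
\begin{equation}\label{eq:T}
\|(U-\hat U)_+(t)\|_1\le\|(U_0-\hat U_0)_+\|_1+\|(k-\hat k)_+\|_{L^1(Q_t)}.\tag{A.1}
\end{equation}

Let $\varrho_M=P_m^{-1}(p_M)$, and let $L$ be a Lipschitz constant of
$F(s)=s\,\Phi(P_m(s))$ on $[0,\varrho_M]$. In the variables $U=e^{Lt}\varrho$ and
$\tau=\int_0^te^{-(m-1)Ls}\,ds$, equation \eqref{eq:main} becomes
\[
\partial_\tau U=\Delta U^m+G(\tau,U),\qquad
G(\tau,U)=e^{mLt}\big(F(e^{-Lt}U)+Le^{-Lt}U\big).
\]
For $t\le T$ and $0\le U\le e^{Lt}\varrho_M$, the function $G$ is Lipschitz and
\emph{nondecreasing} in $U$. The two bounds $0$ and $e^{Lt}\varrho_M$ solve
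$dU/d\tau=G(\tau,U)$. Hence Picard iteration preserves these bounds, and it converges
in $C([0,\tau(T)];L^1(\R^N))$ by \eqref{eq:T}. This gives existence.

For two solutions, the sources satisfy $(k-\hat k)_+\le K(U-\hat U)_+$, where $K$ is
the Lipschitz constant of $G$. The same is true if $U=e^{Lt}u$ with $u$ as in (C),
because its source is then $G(\tau,U)-e^{mLt}(\Delta u^m+F(u))\le G(\tau,U)$. Estimate
\eqref{eq:T} and Gr\"onwall's lemma now give (C), and with it uniqueness.

\end{document}
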